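\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\sm}{\setminus}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\varepsilon}

\title[Transcendental core entropy]{Continuity and boundedness of core entropy for transcendental entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define core entropy on the parameter space of every transcendental entire function of finite order with finitely many singular values. For postsingularly finite maps it equals the entropy on the homotopy Hubbard tree. We show that one topological invariant, the depth, decides whether core entropy is bounded on a parameter space, and we find the exact supremum when there are at most two singular values.

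If the depth is finite, then core entropy is continuous at every map with bounded postsingular set. For exponential maps it is continuous on the whole parameter plane. This answers Thurston's continuity question in the transcendental setting for these maps. In the sine family, where the depth is infinite, continuity fails.
\end{abstract}

\maketitle

\section{Introduction}

The core entropy of a postcritically finite polynomial is the topological entropy of its restriction to the Hubbard tree. Thurston introduced this invariant in order to explore parameter spaces, and he asked whether it extends to a continuous function of the parameter. For polynomials this is now known. We take up the question for transcendental entire functions.

Here one must first ask whether core entropy stays bounded at all, since the degree no longer provides a bound. Ha{\ss}ler and Schleicher \cite{HS} construct combinatorial Hubbard trees for exponential maps, and they report that the entropy on these trees never exceeds $\log2$. We determine which parameter spaces have bounded core entropy, and we prove a continuity theorem for all of them.

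Throughout, $f$ is a transcendental entire function of finite order whose set $S(f)$ of singular values has $k<\infty$ elements. Its \emph{parameter space} $M_f$ consists of the entire functions $\psi\circ f\circ\varphi^{-1}$, where $\varphi,\psi$ are orientation preserving homeomorphisms of $\C$. This is a complex manifold \cite{EL}, and its members again have finite order. For $g\in M_f$, let $B_n(g)$ count the repelling periodic points at which at least two dynamic rays fixed by $g^n$ land (see Definition~\ref{Def:Entropy}). The \emph{core entropy} of $g$ is
\[
h(g)=\limsup_{n\to\infty}\frac1n\log^+B_n(g).
\]

A \emph{line} is a properly embedded copy of $\R$ in $\C$. If a line $\gamma$ avoids $S(f)$, then $f^{-1}(\gamma)$ is a locally finite union of disjoint lines. The \emph{depth} $D=D(f)\in\{2,3,\dots,\infty\}$ is the supremum, over all such $\gamma$ and all pairs of points, of the number of components of $f^{-1}(\gamma)$ that separate the two points. It is constant on $M_f$. The exponential function has depth $2$, every $f$ with finitely many critical points has finite depth, and the sine function has infinite depth.

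\begin{theorem}[Continuity]\label{Thm:Cont}
If $D(f)<\infty$, then $h$ is lower semicontinuous on $M_f$, and it is continuous at every map whose postsingular set is bounded. The function $\kappa\mapsto h(e^z+\kappa)$ is continuous on all of $\C$.
\end{theorem}

\begin{theorem}[Boundedness]\label{Thm:Bound}
Core entropy is bounded on $M_f$ if and only if $D(f)<\infty$. More precisely,
\[
D-2\ \le\ \sup_{g\in M_f}e^{h(g)}\ \le\ \frac{kD}2+1,
\]
and the lower bound already holds for the supremum over hyperbolic maps. If $k\le2$, then $\sup h=\log D$. In that case the supremum is approached by postsingularly finite maps, and it is attained by one if $D<\infty$.
\end{theorem}

The third result shows that $h$ extends Thurston's invariant. A postsingularly finite entire map need not have an invariant tree in $\C$, but it has one up to homotopy \cite{PRS,Pf}.

\begin{theorem}[Hubbard trees]\label{Thm:Tree}
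If $g\in M_f$ is postsingularly finite, then $h(g)$ is the entropy on its homotopy Hubbard tree.
\end{theorem}

Theorem~\ref{Thm:Cont} covers maps with parabolic, Siegel or Cremer cycles. For exponential maps it also covers escaping and dense singular orbits. It fails without a hypothesis on the depth (Example~\ref{Ex:Sine}). Our results have three limitations. We assume finite order, so that rays are curves. Outside the exponential family, we obtain continuity at a map with an unbounded singular orbit only if all but finitely many of its periodic rays land regularly (Theorem~\ref{Thm:Tame}). For $k\ge3$, our maps of large entropy are hyperbolic rather than postsingularly finite.

For quadratic polynomials, continuity is due to Tiozzo \cite{Ti} and to Dudko and Schleicher \cite{DS}. Gao and Tiozzo \cite{GT} proved it on the postcritically finite locus in every degree. Recently Gao \cite{Ga} proved it on the whole space of polynomials of given degree, in terms of biaccessibility dimension. We know of no earlier continuity result for transcendental maps. To our knowledge, the question which transcendental families have bounded core entropy, and the observation that the cosine family does not, are due to Ha{\ss}ler and Schleicher.

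The work closest to our continuity proof is \cite{Ga}, and the outline is the same. One uses a graph of pairs of postsingular points, which comes from Thurston's algorithm \cite{Th} and whose growth rate is continuous \cite{Ti,GT}. Closed paths are realized by strips between ray pairs, and one passes to a limit graph that need not belong to the limit map. The transcendental case differs in several ways. There is no compact circle of angles, no degree that bounds the branching of the graph, and no general supply of rays landing at the singular values. We therefore build the graph from the ray pairs themselves, without a critical marking, and we show that the depth bounds its branching. We count periodic points instead of measuring dimension, and we show that no ray pairs of a given period come in from infinity under perturbation. The use of singular values in the sectors between fixed rays goes back to Goldberg and Milnor \cite{GM}; see also \cite{BF}.

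Section~\ref{Sec:Rays} treats periodic rays and the strips between them. In Section~\ref{Sec:Graph} we construct the graph and prove continuity. Section~\ref{Sec:Trees} contains the proofs of Theorems~\ref{Thm:Tree} and~\ref{Thm:Bound}, and Section~\ref{Sec:Examples} gives examples.

\section{Periodic rays and cuts}\label{Sec:Rays}

\subsection{Addresses and rays}
Fix $g\in M_f$ and write $S=S(g)$. Put
\[
S_n=S\cup g(S)\cup\dots\cup g^{n-1}(S),\qquad P=\bigcup_nS_n .
\]
Then $|S_n|\le kn$, the map $g^n$ is a covering over $\C\sm S_n$, and $g(P)\subset P$. We do not take the closure of $P$.

Let $\Delta$ be a round disk about $0$ that contains $S$ and $g(0)$. The components of $g^{-1}(\C\sm\ovl\Delta)$ are the \emph{tracts}. Choose an arc $\delta$ from $\partial\Delta$ to $\infty$ that avoids their closures, and put $V_0=\C\sm(\ovl\Delta\cup\delta)$. The components of $g^{-1}(V_0)$ are the \emph{fundamental domains}. Each is mapped conformally onto $V_0$, and a compact set meets only finitely many. We order them by their cyclic order at $\infty$, starting from $\delta$. An \emph{address} is a sequence $s=s_0s_1\dots$ of fundamental domains.

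If all iterates of $g$ tend to $\infty$ along a curve, then the $j$-th image of the curve eventually stays in one fundamental domain $s_j$. This defines the address of the curve. Disjoint curves with different addresses approach $\infty$ in lexicographic order. See \cite{BR,BF} for this background.

A \emph{periodic ray, fixed by $g^n$,} is an injective curve $R\colon\R\to\C$ with $g^n(R(t))=R(t+1)$ and $R(t)\to\infty$ as $t\to+\infty$. It \emph{lands} if $R(t)$ converges in $\C$ as $t\to-\infty$. A \emph{tail} is such a curve defined only for large $t$. We use the following known facts.

\begin{itemize}
\item[(R1)] Every address of period dividing $n$ belongs to a tail fixed by $g^n$, and this tail is unique near $\infty$ (\cite{RRRS}; see also \cite[Section~2]{BF} and \cite[Section~2]{BR}).
\item[(R2)] The maps near $g$ in $M_f$ have the form $\psi_\lambda\circ g\circ\varphi_\lambda^{-1}$, where $\psi_\lambda$ and $\varphi_\lambda$ are holomorphic motions of $\C$, and $\psi_\lambda$ is the identity outside $\Delta$ \cite{EL}. Moving $\delta$ along with the tracts, we obtain continuously moving fundamental domains. This identifies the addresses of nearby maps. The points whose orbits stay outside a sufficiently large disk move holomorphically, compatibly with the dynamics \cite[Proposition~3.6]{Re2}. Hence tails move continuously.
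\item[(R3)] We have $|zg'(z)/g(z)|\to\infty$ as $g(z)\to\infty$, and $g$ has only finitely many non-repelling cycles \cite{EL}.
\item[(R4)] If $P$ is bounded, then every periodic ray lands at a repelling or parabolic periodic point, and every repelling periodic point is the landing point of a periodic ray \cite[Theorem~1.4]{BR}.
\item[(R5)] For $g(z)=e^z+\kappa$, every periodic address belongs to a ray that lands at a repelling or parabolic periodic point, unless $\kappa$ lies on a ray in its cycle (\cite[Theorem~1]{Re1} if $\kappa$ does not escape, and \cite{SZ} if it does).
\end{itemize}

\begin{definition}[Regular rays and tame maps]\label{Def:Entropy}
A periodic ray is \emph{regular} if it lands at a repelling periodic point and contains no critical point of an iterate of $g$. We let $B_n(g)$ be the number of points at which at least two regular rays fixed by $g^n$ land. A periodic address is \emph{exceptional} if it does not belong to a regular ray. The map $g$ is \emph{tame} if it has only finitely many exceptional addresses.
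\end{definition}

A regular ray is determined by its address, and its image is regular. Periodic rays with different addresses are disjoint, since a common point would eventually be mapped into both tails. Periodic rays with a common landing point have the same period, because their cyclic order at this point is preserved.

\subsection{Perturbations}

\begin{lemma}[Distant addresses]\label{Lem:Distant}
Given $n$ and $\rho$, there is a finite set $\F$ of fundamental domains such that the following holds for all $\hat g$ near $g$. If a ray fixed by $\hat g^n$ lands at $x$, and its address $s$ has an entry outside $\F$, then $|x|>\rho$ and $\hat g^j(x)\in s_j$ for all $j$. In particular, $x$ determines $s$.
\end{lemma}

\begin{proof}
Choose disks $\Delta_0,\dots,\Delta_n$ about $0$ such that $\Delta_0$ contains $\ovl\Delta$ and has radius greater than $\rho$, and such that $\ovl\Delta_i\cup\hat g(\ovl\Delta_i)\subset\Delta_{i+1}$ for all $\hat g$ near $g$. Let $\F$ consist of the fundamental domains that meet $\ovl\Delta_n$ for some $\hat g$ in a small neighborhood of $g$. This set is finite by (R2).

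We prove the claim for the whole orbit of $x$, so we may assume $s_0\notin\F$. Pull $s_0$ back successively into $s_{n-1},\dots,s_1,s_0$. After $i$ steps we have a subset of a tract that lies outside $\ovl\Delta_{n-i}$. It is thus contained in $V_0$, and the next step is defined. We obtain a branch of $\hat g^{-n}$ that maps $s_0$ into itself and extends the tail. Hence the whole ray lies in $s_0$, and its images lie in the $s_j$ and outside $\Delta_0$. The orbit of $x$ therefore lies in the closures of the tracts and outside $\Delta_0$. So it lies in $V_0$, and thus in the domains $s_j$.
\end{proof}

\begin{corollary}[Tame maps]\label{Cor:Tame}
Only finitely many periodic rays land at any one point. All maps with bounded postsingular set, and all exponential maps, are tame.
\end{corollary}

\begin{proof}
The periodic rays landing at a point have a common period, and at most one of their addresses has an entry outside $\F$. This proves the first claim. If $P$ is bounded, then no critical point escapes, so every tail extends by pullback to a periodic ray without critical points. Now use (R3)--(R5).
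\end{proof}

\begin{lemma}[Stability]\label{Lem:Stable}
Fix $n$. Then $B_n(g)$ is finite, and $B_n(\hat g)\ge B_n(g)$ for all $\hat g$ near $g$. If $g$ is tame with $E$ exceptional addresses, then also $B_n(\hat g)\le B_n(g)+E$ for all $\hat g$ near $g$.
\end{lemma}

\begin{proof}
Let $R$ be a regular ray with landing point $x$. Its tail moves continuously. So does every finite pullback of a segment $R([t,t+1])$ along $R$, because there are no critical points on $R$. Some such pullback lies in a linearizing disk at $x$. Hence, for $\hat g$ near $g$, the address of $R$ belongs to a regular ray that lands at the continuation of $x$.

Take $\F_1$ from Lemma~\ref{Lem:Distant} for $\rho=1$. There are finitely many $n$-periodic addresses with entries in $\F_1$. For $\hat g$ near $g$, those that are not exceptional for $g$ land in a fixed disk $\{|z|<\rho\}$. Take $\F_2\supset\F_1$ from the lemma for this $\rho$.

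Suppose that two $n$-periodic addresses $s\ne s'$, neither exceptional for $g$, land at the same point $\hat x$ for $\hat g$. If $s$ had an entry outside $\F_2$, then $|\hat x|>\rho$, so $s'$ would have an entry outside $\F_1$. Both addresses would then be determined by $\hat x$, which is impossible. So $s$ and $s'$ belong to the finite set of $n$-periodic addresses over $\F_2$. Taking $\hat g=g$ shows that $B_n(g)<\infty$.

By the first paragraph, if $\hat g$ is close enough to $g$, then two non-exceptional addresses in this finite set land together for $\hat g$ exactly when they do for $g$. Each exceptional address accounts for at most one further point.
\end{proof}

\subsection{Cuts and strips}

\begin{definition}[Cuts]
Suppose that exactly two regular rays land at a point, and that the line formed by this point and these rays avoids $P$. We call this line a \emph{periodic cut}, and an \emph{$n$-periodic cut} if its rays are fixed by $g^n$. A \emph{cut} is a component of an iterated preimage of a periodic cut.
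\end{definition}

There are countably many cuts. They are pairwise disjoint lines that avoid $P$, and $g$ maps cuts homeomorphically onto cuts. A \emph{strip} is the domain between two disjoint lines; it has two ends. A \emph{half-plane} is one side of a line; it has one end.

\begin{lemma}[No invariant strips]\label{Lem:NoInv}
Let $U$ be a half-plane or a strip, each of whose boundary lines consists of two regular rays fixed by $g^n$ and their landing point. Then $g^n$ does not map $\ovl U$ homeomorphically onto itself.
\end{lemma}

\begin{proof}
Otherwise all iterates of $g$ tend to $\infty$ in an end of $\ovl U$. Each $g^j$ then maps a connected neighborhood of this end into a single fundamental domain. So the two rays that bound the end have the same address, a contradiction.
\end{proof}

\begin{lemma}[Counting cuts]\label{Lem:Count}
\begin{enumerate}
\item Suppose that two or more regular rays fixed by $g^n$ land at a point, and that their closures avoid $P$. Then each sector between them contains a point of $S_n$. In particular, there are at most $kn$ such rays.
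\item All but at most $kn+(kn)^3$ of the points counted by $B_n(g)$ lie on $n$-periodic cuts.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $U$ be a sector without points of $S_n$. The component of $g^{-n}(\ovl U)$ that contains $\partial U$ is mapped homeomorphically onto $\ovl U$. It is therefore bounded by $\partial U$ alone, and it equals $\ovl U$ because $g^n$ preserves orientation. This contradicts Lemma~\ref{Lem:NoInv}.

(2) For each cycle, consider the union of the closed regular rays that land on it. These sets are forward invariant and pairwise disjoint, so at most $k$ of them meet $P$. This accounts for at most $kn$ points. At each remaining point with three or more rays, three rays form a tripod that separates three points of $S_n$ pairwise. Two disjoint tripods cannot do this for the same triple.
\end{proof}

The next lemma produces ray pairs without appealing to a landing theorem.

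\begin{lemma}[Strips contain ray pairs]\label{Lem:Strip}
Let $X,X',Y',Y$ be four different cuts, nested in this order. Suppose that $G=g^n$ maps the closed strip between $X'$ and $Y'$ homeomorphically onto the closed strip $\ovl\Sigma$ between $X$ and $Y$, with $G(X')=X$. Then $\Sigma$ contains a point counted by $B_n(g)$.
\end{lemma}

\begin{proof}
Let $\Phi\colon\ovl\Sigma\to\Sigma$ be the inverse branch. Suppose that $\Phi$ has no fixed point. Then its iterates leave every compact subset of $\Sigma$. Since $\Phi(\ovl\Sigma)$ is closed in $\C$, they tend to $\infty$ locally uniformly. By (R3), the lengths in the metric $|dz|/|z|$ of the images of a path from $z$ to $\Phi(z)$ then decay geometrically. So the orbit of $z$ converges in $\C$, a contradiction. Hence $\Phi$ has a fixed point $x$. By the Schwarz lemma, $x$ attracts all of $\Sigma$ under $\Phi$, and it is repelling for $G$.

The strips $\Phi^i(\Sigma)$ are nested and bounded by cuts. The map $\Phi$ preserves orientation and the order of the boundary lines, so it preserves each end. Fix an end of $\Sigma$, and let $e_i$ be the corresponding end of $\Phi^i(\Sigma)$.

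Since $G\to\infty$ in $e_1$, this end lies in a tract and avoids $\delta$. Let $t<t'$ be the addresses of its two boundary curves. Since $G^2\to\infty$ in $e_2$, each $g^j$ with $j<n$ maps $e_2$ into a single fundamental domain. These domains form a word $w$ of length $n$, and the boundary curves of $e_2$ have addresses $wt$ and $wt'$. Thus $t<wt<wt'<t'$. In lexicographic order this implies $t<\ovl w<t'$, where $\ovl w=www\dots$.

The tail with address $\ovl w$ therefore lies in $e_1$. Pulling it back by $\Phi$ gives a regular ray that is fixed by $G$ and lands at $x$. The other end gives a second such ray.
\end{proof}

\section{The pair graph and continuity}\label{Sec:Graph}

\subsection{Sheets and hubs}
A \emph{spider} is a choice of pairwise disjoint closed half-planes $\Lambda_v$, for $v\in S$, with $v$ in the interior of $\Lambda_v$. Let $V$ be the complement of their union. The components of $g^{-1}(V)$ are the \emph{sheets}, and each is mapped homeomorphically onto $V$. The components of $g^{-1}(\Lambda_v)$ are the \emph{hubs over $v$}. A hub with more than one boundary line contains a critical point or a logarithmic singularity. Under adjacency, sheets and hubs form a tree.

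\begin{lemma}[Depth bounds the number of sheets]\label{Lem:Sheets}
Every simple path in this tree contains at most $L$ sheets, where $L=\lfloor kD/2\rfloor+1$ in general, and $L=D$ if $k\le2$.
\end{lemma}

\begin{proof}
Each hub over $v$ that lies between two sheets of the path has two boundary lines that separate the ends of the path. These are components of $g^{-1}(\partial\Lambda_v)$, so there are at most $D/2$ such hubs for each $v$. This gives the general bound. It equals $D$ for $k=1$, where $D=2$.

If $k=2$, every sheet has exactly two neighbors, so we may extend the path until it begins and ends with hubs. It then crosses one component of $g^{-1}(\partial\Lambda_v)$ for each sheet, where $v$ is either singular value.
\end{proof}

For the rest of this section we assume $D<\infty$.

\subsection{Pair graphs}
Number the singular values. A \emph{label} is a pair $a=(v,i)$, where $v$ is one of these $k$ numbers and $i\ge0$ is the \emph{age}. For a given map $g$, it stands for the point $g^i(v)$. We put $a^+=(v,i+1)$ and identify $v$ with $(v,0)$.

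\begin{definition}[Pair graph]
Assign to each ordered pair of labels $(a,b)$ a list $v_1,\dots,v_r$ of labels of age $0$, with $0\le r\le L-1$. The \emph{successors} of $(a,b)$ are
\[
(a^+,v_1),\ (v_1,v_2),\ \dots,\ (v_r,b^+),
\]
or just $(a^+,b^+)$ if $r=0$. A \emph{pair graph} $W$ consists of such an assignment and a set of pairs, its vertices. Each vertex has one edge to each of its successors that is a vertex, counted with multiplicity.
\end{definition}

We write $W_j\to W$ if, for each pair, its list and its status as a vertex in $W_j$ are eventually the same as in $W$. Every sequence of pair graphs has a convergent subsequence.

Let $N_n(W)$ be the largest number of paths of length $n$ that start at one vertex. Let $N_n^*(W)$ be the largest number of paths of one length $m\le n$ that start at one vertex with both ages at most $n$. If either number is $0$, we replace it by $1$. The sequence $N_n$ is submultiplicative, and we define
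\[
\lambda(W)=\lim_n N_n^{1/n}=\inf_n N_n^{1/n}\in[1,L].
\]
The number $N_n^*$ depends on only finitely many pairs, so it is a locally constant function of $W$. Part (3) of the next lemma is essentially known \cite{Ti,GT}; we give a direct proof.

\begin{lemma}[Growth of pair graphs]\label{Lem:Growth}
\begin{enumerate}
\item We have $N_n\le4Ln\,N_n^*$, and $\lim_n(N_n^*)^{1/n}=\lambda(W)$.
\item If $1<\mu<\lambda(W)$, then some vertex has $m$ closed paths of length $p$, for some $p$ and some $m\ge3$ with $m>\mu^p$.
\item $\lambda(W)$ depends continuously on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start at $(a,b)$. Among the paths of a given length, at most one has inherited its first coordinate from $a$ at every step, and at most one its second coordinate from $b$. Any other path of length $n$ has a first time $j\le n$ at which both coordinates have been reset. There are at most $2L$ possibilities for its first $j$ steps, and they end at a vertex with both ages less than $n$. Hence $N_n\le2+2LnN_n^*$. The limit follows because $N_n^*\le\max_{m\le n}N_m$.

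(2) Choose $\ell$, $t$ and $t'$ with $1/\lambda<t<t'<\min(1/\mu,2^{-1/\ell})$. Let $F$ be the finite set of vertices with both ages at most $\ell$. A path that stays outside $F$ has at most two ways to continue. It has two only if both ages will exceed $\ell$, and after such a choice one age is $0$. Choices are therefore more than $\ell$ steps apart. So from any vertex there are at most $2L\,2^{n/\ell}$ paths of length $n$ whose intermediate vertices avoid $F$.

Let $Q(t)$ be the $F\times F$ matrix that sums $t^{\text{length}}$ over such paths between vertices of $F$. Its entries are finite. If its spectral radius were less than $1$, then cutting paths at their visits to $F$ would show that $N_nt^n$ is bounded. This contradicts $t\lambda>1$. Hence $Q(t')$ has spectral radius at least $t'/t>1$, and the spectral radius still exceeds $1$ if we keep only paths of some bounded length. Thus a finite subgraph has spectral radius at least $1/t'>\mu$. The claim follows from the Perron--Frobenius theorem.

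(3) By (1), we have $\lambda=\inf_n(4LnN_n^*)^{1/n}$, which is upper semicontinuous. Lower semicontinuity follows from (2).
\end{proof}

\subsection{The pair graph of a map}
For $a,b\in P$, let $[a,b]$ be the set of cuts that separate $a$ from $b$, ordered from $a$ to $b$.

\begin{lemma}[Laps]\label{Lem:Laps}
Each pair of labels $(a,b)$ has a list $v_1,\dots,v_r$ with $r\le L-1$, whose successors $(a_0,b_0),\dots,(a_r,b_r)$ satisfy the following.
\begin{enumerate}
\item The set $[a,b]$ is a disjoint union of consecutive, possibly empty intervals $I_0,\dots,I_r$, and $g$ maps $I_i$ bijectively and increasingly onto $[a_i,b_i]$.
\item If $X<Y$ lie in the same $I_i$, and the strip between $g(X)$ and $g(Y)$ contains no singular value, then $g$ maps the strip between $X$ and $Y$ homeomorphically onto it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal X$ be a finite set of cuts. All its complementary components are unbounded, so there is a spider disjoint from $\mathcal X$. We choose it to avoid $g(a)$ and $g(b)$, unless these are singular values. Consider the path in the tree of sheets and hubs from $a$ to $b$. Let $Z_0,\dots,Z_r$ be its sheets, and let the hub between $Z_{i-1}$ and $Z_i$ lie over $v_i$. Then $r\le L-1$ by Lemma~\ref{Lem:Sheets}. If the path contains no sheet, then $g(a)=g(b)$, and we take the empty list.

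Every preimage $X$ of a cut in $\mathcal X$ lies in a sheet. Recall that $g$ maps each sheet homeomorphically onto $V$. Hence $X$ separates $a$ from $b$ exactly when its sheet is some $Z_i$ and $g(X)$ separates $a_i$ from $b_i$. This gives (1) for the cuts over $\mathcal X$. In the situation of (2), the image strip contains no singular value and its boundary avoids the spider. It therefore lies in $V$, and (2) follows for these cuts.

Now exhaust the set of all cuts by finite sets $\mathcal X$. Pass to a subsequence along which the list is constant, and along which the index $i$ of each $X\in[a,b]$ is eventually constant. All properties pass to the limit. For surjectivity in (1), note that only finitely many preimages of a given cut separate $a$ from $b$.
\end{proof}

Choose such lists, and let $W_g$ be the pair graph whose vertices are the pairs with $[a,b]\ne\emptyset$. By induction, $[a,b]$ is a disjoint union of non-empty intervals, the \emph{laps of $g^n$}. They are indexed by the paths of length $n$ that start at $(a,b)$. If such a path ends at $(a',b')$, then $g^n$ maps the corresponding lap increasingly onto $[a',b']$. Pulling back one step at a time, we see that (2) holds for the laps of $g^n$, with $S_n$ in place of $S$.

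\begin{proposition}[Core entropy is graph growth]\label{Prop:Graph}
\begin{enumerate}
\item For all $n$, we have $B_n(g)\le4(kn)^3N_n(W_g)$.
\item If a vertex of $W_g$ has $m\ge3$ closed paths of length $p$, then $B_{pq}(g)\ge m^{q-1}-kpq$ for all $q\ge1$.
\end{enumerate}
Consequently, $h(g)=\log\lambda(W_g)\le\log L$.
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{Lem:Count}, each $n$-periodic cut lies in $[a,b]$ for some $a,b\in S_n$. If two such cuts lie in the same lap of $g^n$, then the strip between them contains a point of $S_n$. Otherwise it would be mapped homeomorphically onto itself, contrary to Lemma~\ref{Lem:NoInv}. So a lap contains at most $kn+1$ such cuts, and
\[
B_n(g)\le kn+(kn)^3+(kn)^2(kn+1)N_n(W_g).
\]

(2) Let the vertex be $(a,b)$. Three of the closed paths give laps $I<I'<I''$ of $g^p$. Choose cuts $X\in I$ and $Y\in I''$, and put $n=pq$. The lap $I'$ contains at least $m^{q-1}$ laps $J$ of $g^n$ that are mapped onto $[a,b]$. For each of them let $\iota_J\colon[a,b]\to J$ be the inverse map. Then $X<\iota_JX<\iota_JY<Y$, and hence
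\[
\iota_JX<\iota_J^2X<\iota_J^2Y<\iota_JY .
\]
The strips $\Sigma_J$ between $\iota_JX$ and $\iota_JY$ are pairwise disjoint, so all but at most $kn$ of them avoid $S_n$. For each such $J$, the map $g^n$ sends the strip between $\iota_J^2X$ and $\iota_J^2Y$ homeomorphically onto $\Sigma_J$. By Lemma~\ref{Lem:Strip}, $\Sigma_J$ contains a point counted by $B_n(g)$.

The last claim follows from (1), (2) and Lemma~\ref{Lem:Growth}(2).
\end{proof}

\subsection{Continuity}
Together with Corollary~\ref{Cor:Tame}, the following result proves Theorem~\ref{Thm:Cont}.

\begin{theorem}[Continuity at tame maps]\label{Thm:Tame}
If $D(f)<\infty$, then $h$ is lower semicontinuous on $M_f$ and continuous at every tame map.
\end{theorem}

\begin{proof}
Let $g_j\to g$ be any convergent sequence in $M_f$. It suffices to argue along a subsequence for which $W_{g_j}$ converges to a pair graph $W$. By Proposition~\ref{Prop:Graph} and Lemma~\ref{Lem:Growth}(3), we have $h(g_j)\to\log\lambda(W)$.

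For fixed $n$ and large $j$, Lemma~\ref{Lem:Stable} gives
\[
B_n(g)\le B_n(g_j)\le16L\,k^3n^4\,N_n^*(W_{g_j})=16L\,k^3n^4\,N_n^*(W).
\]
Hence $h(g)\le\log\lambda(W)$, which is lower semicontinuity.

Now let $g$ be tame, with $E$ exceptional addresses. If $\lambda(W)=1$, there is nothing more to show. Otherwise let $1<\mu<\lambda(W)$. Some vertex of $W$ has $m>\mu^p$ closed paths of length $p$, with $m\ge3$. These paths exist in $W_{g_j}$ for all large $j$. So for fixed $q$ and large $j$,
\[
B_{pq}(g)\ge B_{pq}(g_j)-E\ge m^{q-1}-kpq-E .
\]
Letting $q\to\infty$ gives $h(g)>\log\mu$. Thus $h(g)=\log\lambda(W)$.
\end{proof}

\section{Hubbard trees and the size of core entropy}\label{Sec:Trees}

In this section the depth may be infinite.

\subsection{Horseshoes up to isotopy}

\begin{lemma}[Horseshoes]\label{Lem:Horseshoe}
Let $K\supset S$ satisfy $g(K)\subset K$. Assume that $K$ is either a finite set with at least two points, or a union of two disjoint closed disks with $g(K)\subset\operatorname{int}K$. Let $\gamma\subset\Omega=\C\sm K$ be a line that separates two points of $K$. If $m\ge1$ components of $g^{-p}(\gamma)$ are isotopic to $\gamma$ in $\Omega$, then $h(g)\ge(\log m)/p$.
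\end{lemma}

\begin{proof}
The map $g$ has bounded postsingular set and no parabolic cycles. So every periodic address belongs to a regular ray, and this ray lies in $\Omega$.

Isotopies in $\Omega$ lift under $g$ to isotopies in $\Omega$. Put $n=2pq$ and $G=g^n$. Orient $\gamma$, and pull this orientation back by $G$. Then at least $m^{2q}/2$ components $\gamma'$ of $G^{-1}(\gamma)$ are isotopic to $\gamma$ as oriented lines. We assign to each of them an ordered pair of rays that are fixed by $G$ and land together.

Let $\pi\colon\D\to\Omega$ be the universal covering, and let $\tilde\gamma$ be a lift of $\gamma$. We may assume $K\subset\Delta$. The two ends of $\tilde\gamma$ lie in components $U^+$ and $U^-$ of $\pi^{-1}(\C\sm\ovl\Delta)$. These are different, because $\gamma$ separates $K$. Lifting the isotopy gives a lift $\tilde\gamma'$ of $\gamma'$ with the same ends. Since $G$ is a covering over $\Omega$ and $G^{-1}(\Omega)\subset\Omega$, there is a holomorphic map $\Phi\colon\D\to\D$ with $G\circ\pi\circ\Phi=\pi$ and $\Phi(\tilde\gamma)=\tilde\gamma'$.

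The part of $U^+$ over a small neighborhood of $\infty$ is mapped by $\Phi$ into $U^+$, and over a tract. Its image therefore lies in a single lift $\tilde V_0\subset U^+$ of $V_0$. On the far part of $\tilde V_0$, the map $\Phi$ is a lift of the branch of $G^{-1}$ that follows some word $w$ of $n$ fundamental domains. So the ray $R^+$ with address $\ovl w$ has a $\Phi$-invariant lift $\tilde R^+$ that ends in $U^+$. In the same way we obtain $R^-$ and $\tilde R^-$.

If one of these rays lands in $\Omega$, then its lift converges to an attracting fixed point $z$ of $\Phi$, and so does the other lift. Otherwise both land in $K$, which must then be finite. Any two orbits of $\Phi$ stay a bounded hyperbolic distance apart, so both lifts converge to the same parabolic point $z\in\partial\D$ over a point of $K$.

We claim that $(R^+,R^-)$ determines $\gamma'$. Suppose that a second component gives the same pair. Its lifts are $T_+\tilde R^+$ and $T_-\tilde R^-$, where $T_\pm$ is a deck transformation that preserves $U^\pm$. These lifts also have a common endpoint, so $T_-^{-1}T_+$ fixes $z$. It is therefore trivial, or a power of a loop around one point of $K$. In the homology of $\Omega$ it is a multiple of the loop around $\infty$. Since $K$ is disconnected, it must be trivial. Then $T_+=T_-$ preserves both $U^+$ and $U^-$, so it is the identity. The two maps $\Phi$ thus agree on $\tilde R^+$, and hence everywhere. This proves the claim.

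By Corollary~\ref{Cor:Tame}, the number of pairs that land in $K$ is bounded independently of $q$. For all other pairs $R^+\ne R^-$, since their lifts start at the same point of $\D$ and end in different components $U^\pm$. Lemma~\ref{Lem:Count}(1) now gives $m^{2q}/2\le(kn)^2B_n(g)+O(1)$. Let $q\to\infty$.
\end{proof}

\subsection{Consistency with Hubbard trees}
Let $P$ be finite, and let $H\subset\C$ be a finite tree that contains $P$ and has all its endpoints in $P$. Its vertices are the points of $P$ and the branch points. The set $g^{-n}(H)$ becomes a tree when we add a vertex for each logarithmic singularity of $g^n$. Let $H_n$ be the finite subtree spanned by $P$, with the added vertices pushed slightly into the plane.

A \emph{homotopy Hubbard tree} \cite{PRS,Pf} is such a tree $H$ for which $H_1$ is isotopic to $H$ relative to $P$; we do not need the additional expansivity condition. Lifting the isotopy shows that $H_n$ is isotopic to $H$ as well. The edges of $H_n$ subdivide those of $H$ according to the $n$-th power of a transition matrix $A$. The entropy on $H$ is $\log\rho(A)$, where $\rho(A)$ is the spectral radius.

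\begin{proof}[Proof of Theorem~\ref{Thm:Tree}]
For an edge $e$, choose a line $\gamma$ that crosses $H$ exactly once, in the interior of $e$. Then $(A^n)_{ee}$ components of $g^{-n}(\gamma)$ cross $H_n$ exactly once, within the arc that corresponds to $e$. They are isotopic to $\gamma$ relative to $P$. Lemma~\ref{Lem:Horseshoe} with $K=P$ gives $h(g)\ge\log\rho(A)$.

For the converse, note that the cuts are pairwise disjoint, so they fall into finitely many isotopy classes relative to $P$. Hence there is a constant $c$ such that each class has a representative that meets $H$ in at most $c$ points, none of them a vertex.

Suppose that one class contains $M\ge2$ different $n$-periodic cuts. They separate $P$, and they all lie in the closed strip $\ovl\Sigma$ between two of them, $X$ and $Y$. This strip avoids $P$. So every component of $g^{-n}(\ovl\Sigma)$ avoids $P$ and is mapped homeomorphically onto $\ovl\Sigma$. By Lemma~\ref{Lem:NoInv}, the $M$ cuts lie in different components. Therefore $M$ components of $g^{-n}(X)$ separate $P$, and the same holds for the chosen representative of the class of $X$. Each of these components meets $H_n$, while each edge of $H_n$ meets at most $c$ of them. Thus $M\le c\|A^n\|$, where $\|A^n\|$ is the sum of the entries of $A^n$. By Lemma~\ref{Lem:Count}(2), we have $h(g)\le\log\rho(A)$.
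\end{proof}

\subsection{Maps of large entropy}

\begin{proposition}[Hyperbolic maps of large entropy]\label{Prop:Hyp}
If $4\le m\le D(f)$, then $M_f$ contains a hyperbolic map $g$ with $h(g)\ge\log(m-2)$.
\end{proposition}

\begin{proof}
Choose a line $\gamma$ and consecutive components $\gamma_1,\dots,\gamma_m$ of $f^{-1}(\gamma)$ that separate two points. Let $U_i$ be the component of $\C\sm f^{-1}(\gamma)$ between $\gamma_i$ and $\gamma_{i+1}$. It is simply connected, and it is mapped to one side of $\gamma$ with degree at least $2$. We will place attracting basins in $U_1$ and $U_{m-1}$.

Write $B(z,r)$ for the open disk with center $z$ and radius $r$. After an isotopy of $\gamma$ and a quasiconformal deformation of $f$, we may assume that $\gamma=i\R$ and $S(f)\subset B(-1,\frac18)\cup B(1,\frac18)$. Let $\psi_\eps$ be a quasiconformal map that is radial about $\pm1$, equals the identity outside $B(\pm1,\frac12)$, and contracts $B(\pm1,\frac14)$ linearly by the factor $\eps$. Choose $\varphi_\eps$ so that $f_\eps=\psi_\eps\circ f\circ\varphi_\eps^{-1}$ is entire. We keep the names $\gamma_i$ and $U_i$ for the corresponding sets of $f_\eps$. Put $\tau=\log(1/\eps)$. Constants below are independent of $\eps$.

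For each $\gamma_i$, consider the branch of $f_\eps^{-1}$ on $B(0,\frac12)$ that maps $0$ into $\gamma_i$. Call the images of $\pm\frac14$ the \emph{base points} at $\gamma_i$. By Koebe's theorem, the distance between these two points is comparable to the distance from either of them to the boundary of its component.

\emph{Step 1: The two base points in $U_i$ have hyperbolic distance $O(\log\tau)$ in $U_i$.} Say that $U_i$ lies over the right half-plane. If its degree is finite, then both points lie in the preimage in $U_i$ of $\{\frac12<|w-1|<1\}$. This preimage is connected and conformally independent of $\eps$, so the distance is $O(1)$.

If the degree is infinite, then each component in $U_i$ of the preimage of the annulus $\{\eps/8<|w-1|<1\}$ is a universal covering of it. Indeed, a finite covering would surround a disk that is mapped properly over all singular values in the half-plane, and the degree would be finite. In the coordinate $\log(f_\eps-1)$, such a component is a straight strip of width $\tau+O(1)$. So the lift of the segment $[\frac14,1-\frac\eps5]$ from either base point has hyperbolic length $O(\log\tau)$. Both lifts end in the preimage in $U_i$ of $B(1,\eps/4)$. This preimage is connected, and together with the two endpoints it is conformally independent of $\eps$. This proves Step 1.

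\emph{Step 2: Choice of two points.} Say that $U_1$ lies over the right half-plane, and let $p\in U_1$ be the base point at $\gamma_2$.

If $U_1$ has finite degree, let $x\in U_1$ be a critical point and put $U_x=U_1$. The hyperbolic distance from $p$ to $x$ is bounded, because the preimage of $\ovl B(1,\frac34)$ under a proper map of fixed degree is connected here and hence has bounded hyperbolic diameter. By the Schwarz lemma, $|f_\eps-1|\le\eps+O(\eta^2)$ on the hyperbolic disk of radius $\eta\le1$ about $x$.

If $U_1$ has infinite degree, let $U_x$ be the covering strip from Step 1 that contains $p$. Let $x$ be the point over $1-\eps^{3/4}$ on the lifted segment. Its hyperbolic distance from $p$ in $U_x$ is $O(\log\tau)$. On the hyperbolic disk of radius $\eta\le1$ about $x$, we have $|f_\eps-1|\le\eps^{3/4}e^{O(\eta\tau)}$.

In both cases the distance from $p$ to $\partial U_x$ is comparable to its distance from the other base point at $\gamma_2$. Choose $y\in U_{m-1}$ and $U_y$ in the same way.

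\emph{Step 3: The map $g$.} Put $d=|x-y|$. We apply Koebe's theorem successively in $U_x,U_2,\dots,U_{m-2},U_y$. It shows that the distances from $x$ to $\partial U_x$ and from $y$ to $\partial U_y$ are at least $d\,\tau^{-O(1)}$. For $r=\eps^{1/2}$, the disks $B(x,rd)$ and $B(y,rd)$ thus lie in hyperbolic disks of radius $\eta=r\tau^{O(1)}$ about $x$ and $y$. For small $\eps$, Step 2 shows that $f_\eps$ maps them into the interior of
\[
K=\ovl B(-1,r)\cup\ovl B(1,r).
\]

Let $\alpha$ be the affine map with $\alpha(-1)=x$ and $\alpha(1)=y$, and put $g=f_\eps\circ\alpha$. Then $S(g)\subset K$ and $g(K)\subset\operatorname{int}K$, so $g$ is hyperbolic. The $m-2$ lines $\alpha^{-1}(\gamma_2),\dots,\alpha^{-1}(\gamma_{m-1})$ avoid $K$ and separate its two disks. They are therefore isotopic to $\gamma$ in $\C\sm K$, and Lemma~\ref{Lem:Horseshoe} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Bound}]
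The upper bounds are Proposition~\ref{Prop:Graph} and Lemma~\ref{Lem:Sheets}. The general lower bound is Proposition~\ref{Prop:Hyp}. For $D\le3$ it is trivial, since $\eps f$ is hyperbolic for small $\eps$.

Now let $k\le2$. Choose a two-point set $K=\{v_0,v_1\}\supset S(f)$ and a line $\gamma$ that separates $v_0$ from $v_1$. This line realizes the depth. Indeed, it is unique up to isotopy relative to $K$, and a line with all singular values on one side has at most two nested preimages.

Suppose that $x,y\in f^{-1}(K)$ are separated by $m$ components of $f^{-1}(\gamma)$. Let $g=f\circ\alpha$, where $\alpha$ is the affine map with $\alpha(v_0)=x$ and $\alpha(v_1)=y$. Then $g(K)\subset K$, so $g$ is postsingularly finite. Lemma~\ref{Lem:Horseshoe} gives $h(g)\ge\log m$.

If $D<\infty$, take $D$ nested components of $f^{-1}(\gamma)$. The regions beyond the two extreme ones have a single boundary line each, so they are mapped homeomorphically. They contain points $x,y\in f^{-1}(K)$, and we may take $m=D$.

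If $D=\infty$, note that a component of $\C\sm f^{-1}(\gamma)$ without points of $f^{-1}(K)$ is a logarithmic singularity. By the Denjoy--Carleman--Ahlfors theorem there are only finitely many of these. So $m$ can be made arbitrarily large.
\end{proof}

\section{Properties and examples}\label{Sec:Examples}

\begin{example}[Finitely many critical points]
Suppose that $f$ has finitely many critical points. Let $N$ be the total number of critical points and logarithmic singularities, which is finite because $f$ has finite order. Between two consecutive nested preimages of a line there is one of these singularities, so $D\le N+1$. For the same reason we may take $L=N+1$ in Lemma~\ref{Lem:Sheets}. Thus $h\le\log(N+1)$ on $M_f$, and Theorem~\ref{Thm:Cont} applies. For $e^z$ we recover the bound $\log2$ reported in \cite{HS}. For $ze^z$ we have $k=2$ and $D=3$, so the maximum of $h$ on $M_f$ is $\log3$.
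\end{example}

\begin{example}[Infinitely many critical points, finite depth]
If $p$ is a polynomial of degree $d$, then the preimage of a line under $p$ consists of $d$ lines. Hence $D(p\circ f)\le d\,D(f)$. In particular, both main theorems apply with finite depth to every function $p(e^z)$, such as $(e^z-1)^2$, although there may be infinitely many critical points.
\end{example}

\begin{example}[Bounded entropy requires an asymptotic value]
If $f$ has no finite asymptotic value, then every hub has finite degree. The tree of sheets and hubs is then infinite and locally finite, so it contains arbitrarily long paths. By Lemma~\ref{Lem:Sheets}, the depth is infinite, and core entropy is unbounded on $M_f$.
\end{example}

Our last example shows that Theorem~\ref{Thm:Cont} fails for infinite depth, even among postsingularly finite maps.

\begin{example}[Discontinuity in the sine family]\label{Ex:Sine}
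Let $g_a(z)=a\sin z$. The map $g_\pi$ is postsingularly finite, with Hubbard tree $[-\pi,\pi]$ and entropy $\log2$. We claim that every small disk $U$ about $\pi$ contains postsingularly finite parameters of arbitrarily large core entropy.

Put $c_n(a)=g_a^n(a)$. Then $c_n(\pi)=0$ and $c_n'(\pi)=-\pi^n$ for $n\ge1$. Fix $C>0$, and let $\omega_n$ be the smallest critical point of $\sin$ that exceeds $e^{Cn}$. Suppose that $c_n$ omits $\pm\omega_n$ on $U$ for all large $n$. By Schottky's theorem, $c_n=O(e^{Cn})$ on a smaller disk. Since $c_{n+1}=a\sin c_n$, it follows that $\operatorname{Im}c_n=O(n)$ there. Hence $c_n'(\pi)=O(n)$, a contradiction.

So for arbitrarily large $n$ there is $a\in U$ with $c_n(a)=\pm\omega_n$. The map $g=g_a$ is odd and postsingularly finite. Let $\gamma\subset\C\sm P$ be any line that separates $a$ from $-a$. Relative to $\{a,-a\}$ it is isotopic to their perpendicular bisector. Hence $2\omega_n/\pi$ components of $g^{-1}(\gamma)$ separate $\omega_n$ from $-\omega_n$. By the parity of intersection numbers, each of them has a $g^n$-preimage that separates $a$ from $-a$. Thus $\gamma$ has at least $2\omega_n/\pi$ preimages under $g^{n+1}$ that separate $a$ from $-a$.

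By (R4), a ray $R$ of some period $p$ lands at the repelling fixed point $0$. The symmetric line $X=R\cup\{0\}\cup(-R)$ separates $a$ from $-a$, and it is invariant under $G=g^{p(n+1)}$. Its iterated $G$-preimages are pairwise disjoint or equal. So those that separate $a$ from $-a$ fall into finitely many isotopy classes relative to $P$. The matrix that counts $G$-preimages between these classes has all row sums at least $(2\omega_n/\pi)^p$, and therefore at least this spectral radius. Applying Lemma~\ref{Lem:Horseshoe} to the diagonal entries of its powers gives
\[
h(g_a)\ge\frac{\log(2\omega_n/\pi)}{n+1}>\frac C2
\]
for large $n$. Since $C$ was arbitrary, the claim follows.
\end{example}

\end{document}
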